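\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HK}{\overline{\mathrm{K}}_1}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\AT}{\mathrm{A}\mathbb{T}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Fl}{Fl}
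\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The unitary Cuntz semigroup and its refinements]{The unitary Cuntz semigroup and its refinements on non-simple $\AT$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct continuum many unital $\mathcal Z$-stable $\AT$-algebras with pairwise non-isomorphic unitary Cuntz semigroups. They have the same Cuntz semigroup, even after tensoring with $\C(\T)$, the same Gong--Jiang--Li invariant, and the same filtered $\K$-theory over every finite set of ideals. A second family shows that the unitary, total and Hausdorffized Cuntz semigroups, together with the whole filtered $\K$-theory, do not classify $\AT$-algebras. These invariants are constant on the family, yet its members are not classifiable by countable structures. We also disprove a conjecture of Cantier on the classification of unitary elements.
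\end{abstract}
\maketitle

\section{Introduction}

Two theorems frame the classification of non-simple $C^*$-algebras of stable rank one. Robert \cite{R12} showed that the Cuntz semigroup $\Cu$, with the class of the unit, classifies unital inductive limits of one-dimensional NCCW complexes with trivial $\K_1$. Gong, Jiang and Li \cite{GJL1,GJL2} classified AH-algebras with the ideal property and no dimension growth by an invariant $\Inv$, built from total $\K$-theory and from the traces and determinants of corners. Neither theorem covers all $\AT$-algebras. The unitary Cuntz semigroup $\Cu_1$ of Cantier \cite{C21} was designed to add the missing $\K_1$-information to $\Cu$.

The main theorem of \cite{C23} provides two unital limits of one-dimensional NCCW complexes with the same $\Cu$ and the same $\K_1$, but different $\Cu_1$. In that pair, the difference already shows in the $\K$-groups of the simple ideals. This leaves open whether $\Cu_1$ detects anything that the finer existing invariants miss. Three of them are singled out in \cite[Section 4, Remark 2]{C23}: the invariant $\Inv$, the six-term exact sequences of ideals \cite{Ro97}, and $\Cu_\T:=\Cu(\C(\T)\otimes\,\cdot\,)$, see \cite{ADPS,Tik}.

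Later work concentrated on refining $\Cu_1$. An and Liu \cite{AL} observed that it is not complete and introduced the total Cuntz semigroup. An, Eilers, Gong and Liu \cite{AEGL} found algebras of real rank zero with the same total Cuntz semigroup, which are told apart once the total $\K$-theory of quotients is added. Cantier \cite{Csys} attached a refinement $\Cu_K$ to every continuous group-valued functor $K$. He also defined a Hausdorffized unitary Cuntz semigroup, and conjectured that it classifies the unitary elements of any unital limit of one-dimensional NCCW complexes with torsion-free $\K_1$. In \cite{CNT} he showed that this invariant separates the two $\AT$-algebras of \cite{GJL1}, while $\Cu_1$ does not.

We first show that $\Cu_1$ detects information missed by the three invariants above taken together. We then show that the refinements just listed do not classify $\AT$-algebras, even when they are combined. Our examples come from twisting connecting maps by a rotation along an interval, a device that is used to alter determinants in \cite{GJL1,CNT}. Here the twist is confined to a corner so small that determinants no longer see it in the limit. It is detected by a spectral flow instead.

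\medskip
\textbf{Organization of the paper.} Section 2 recalls the invariants. Section 3 gives the construction and proves the three theorems below. Section 4 shows that neither the bound on the dimension nor the finiteness condition in Theorem A can be removed. In the statements, $\Phi$ is the isomorphism of ideal lattices induced by (i) when $Y$ is a point.

\begin{thmA}
There are continuum many non-simple, separable, unital, $\mathcal Z$-stable $\AT$-algebras such that any two of them, $A$ and $B$, satisfy the following.
\begin{itemize}
\item[(i)] $\Cu(\C(Y)\otimes A)\simeq\Cu(\C(Y)\otimes B)$, naturally in the compact metrizable space $Y$ of dimension at most one.
\item[(ii)] For every finite set $\mathcal F$ of ideals of $A$, there are isomorphisms $\K_*(J/J')\simeq\K_*(\Phi J/\Phi J')$, for $J'\subseteq J$ in $\mathcal F$, that commute with the six-term sequences of all triples $J''\subseteq J'\subseteq J$ in $\mathcal F$.
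\item[(iii)] $\Inv(A)\simeq\Inv(B)$.
\end{itemize}
Their unitary Cuntz semigroups are pairwise non-isomorphic, even as monoids.
\end{thmA}

An $\AT$-algebra has stable rank one and is a limit of one-dimensional NCCW complexes, so Theorem A contains the main theorem of \cite{C23}. We write $\HK$ for the Hausdorffized algebraic $\K_1$-group.

\begin{thmB}
There is a family $(B_\xi)_{\xi\in\R^\N}$ of separable, unital, $\mathcal Z$-stable $\AT$-algebras such that any two of them, $A$ and $B$, satisfy the following.
\begin{itemize}
\item[(i)] $\Cu(\C(Y)\otimes A)\simeq\Cu(\C(Y)\otimes B)$, naturally in the compact metrizable space $Y$.
\item[(ii)] For every continuous functor $K$ to abelian groups, $K(J/J')\simeq K(\Phi J/\Phi J')$, naturally in $K$ and in the ideals $J'\subseteq J$ of $A$. For $\K$-theory, with or without coefficients, these isomorphisms commute with all six-term sequences.
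\item[(iii)] $\HK(\her a)\simeq\HK(\her b)$ whenever $[a]\in\Cu(A)$ corresponds to $[b]\in\Cu(B)$, isometrically and naturally for the Cuntz order.
\end{itemize}
In particular, they agree on $\Inv$ and on the unitary, total and Hausdorffized unitary Cuntz semigroups. Nevertheless, the family contains continuum many isomorphism classes, and no Borel assignment of countable structures to the parameters $\xi$ is a complete invariant for it.
\end{thmB}

\begin{thmC}
There are a unital AI-algebra $E$ and two unital $^*$-homomorphisms $\C(\T)\to E$ that agree on the Hausdorffized unitary Cuntz semigroup and are not approximately unitarily equivalent. Thus the conjecture of \cite{Csys} is false.
\end{thmC}

\section{Preliminaries}

Ideals are closed and two-sided. We write $\e(x):=\exp(2\pi i x)$, and $d_\tau(a):=\lim_n\tau(a^{1/n})$ for a trace $\tau$ and $a\geq0$.

\subsection{The Cuntz semigroup and its refinements}

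\begin{prg}\textbf{(The semigroups $\Cu_K$.)}\label{prg:CuK}
The functor $\Cu$ preserves inductive limits \cite{CEI}, and the ideals of a $C^*$-algebra $A$ correspond to those of $\Cu(A)$. Let $I_x$ be the ideal of $A$ generated by $x\in\Cu(A)$. For a functor $K$ to abelian groups, $\Cu_K(A)$ consists of the pairs $(x,g)$ with $x\in\Cu(A)$ and $g\in K(I_x)$. Pairs are added by pushing both group elements to $K(I_{x+y})$. One has $(x,g)\leq(y,g')$ if $x\leq y$ and $g$ is pushed to $g'$.

For separable algebras of stable rank one, the choices $K=\K_1$, total $\K$-theory and $\HK$ give the unitary, total and Hausdorffized unitary Cuntz semigroups \cite{C21,AL,Csys}. An isomorphism $\Cu(A)\simeq\Cu(B)$, together with isomorphisms $K(I)\simeq K(\Phi I)$ that commute with inclusions, yields $\Cu_K(A)\simeq\Cu_K(B)$. We need the following converse; compare \cite{C23}.
\end{prg}

\begin{lma}\label{lma:recover}
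Let $A,B$ be separable with stable rank one. A monoid isomorphism $\Cu_1(A)\simeq\Cu_1(B)$ induces an isomorphism $\Theta$ of ideal lattices and isomorphisms $\K_1(I)\simeq\K_1(\Theta I)$ that commute with inclusions.
\end{lma}

\begin{proof}
The idempotents of $\Cu_1(A)$ are the pairs $p_I:=(\infty_I,0)$, where $\infty_I$ is the largest element of $\Cu(I)$. We have $I\subseteq J$ if and only if $p_I+p_J=p_J$. The largest subgroup with neutral element $p_I$ is $\{\infty_I\}\times\K_1(I)$, and the map $\K_1(I)\to\K_1(J)$ is the addition of $p_J$.
\end{proof}

A functor to (discrete) abelian groups is \emph{continuous} if it preserves limits of inductive sequences. The next observation is folklore.

\begin{lma}\label{lma:homotopy}
A continuous functor $K$ is homotopy invariant.
\end{lma}

\begin{proof}
Let $g\in K(\C([0,1],A))$ and $t\in[0,1]$. We have $A=\varinjlim\C(Y_n,A)$, where the $Y_n$ are closed neighbourhoods shrinking to $t$. In $K(\C(Y_n,A))$, consider the restriction of $g$ and the image of $K(\ev_t)(g)$ under the constant embedding. These two elements agree in the limit, hence for some $n$. So $t\mapsto K(\ev_t)(g)$ is locally constant.
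\end{proof}

We use a special case of a theorem of Tikuisis.

\begin{thm}[{\cite[Proposition 3.3 and Theorem 4.1]{Tik}}]\label{thm:Tik}
Let $D$ be a simple, unital, infinite-dimensional AF-algebra, let $X$ be compact and metrizable, and let $a,b\in\C(X,D\otimes\mathcal K)_+$.

If $[a(x)]$ is the class of one and the same projection for all $x$ in a compact set $Z$, then the support projection of $a(x)$ is continuous on $Z$.

Moreover, $a\lesssim b$ if and only if $a(x)\lesssim b(x)$ for all $x$, and the support projections of $a|_Z$ and $b|_Z$ are equivalent for every compact set $Z$ on which $[a(x)]=[b(x)]$ is the class of one and the same projection.
\end{thm}

\begin{cor}\label{cor:pointwise}
If $X=Y\times[0,1]$ with $\dim Y\leq1$, then $a\lesssim b$ if and only if $a(x)\lesssim b(x)$ for all $x$.
\end{cor}

\begin{proof}
We have $\dim X\leq2$ and $\check H^2(X;\Z)=0$, so $\check H^2(Z;\Z)=0$ for every closed $Z\subseteq X$. Hence complex vector bundles of constant rank over $Z$ are trivial. As $D$ is AF, every projection in $\C(Z,D\otimes\mathcal K)$ is then equivalent to a locally constant one. The condition on support projections is therefore automatic.
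\end{proof}

\subsection{Determinants}

\begin{prg}\textbf{(The group $\HK$.)}\label{prg:HK}
Let $\U(C)$ be the group of unitaries in $1+C$. Let $\HK(C)$ be its quotient by the closed commutator subgroup, with the quotient metric $d$. For $\mathcal Z$-stable algebras, which are $\K$-stable \cite{Hua}, and for ideals of $\C(\T)$, one gets the same group by using all matrix sizes \cite[Corollary 3.4]{Th}.

The group $\HK(C)$ is complete, and $^*$-homomorphisms induce contractions. Finite direct sums give products with the maximum metric. If $C=\varinjlim C_n$, then approximating unitaries shows that the images of the $\HK(C_n)$ have dense union, and that $d_C(y,1)=\lim_n d_{C_n}(y,1)$ for $y$ coming from a finite stage. Finally, by \cite{CP} and \cite[Section 3]{Th}, the map $a\mapsto[\e(a)]$ is a homomorphism from the self-adjoint part of $C$ to $\HK(C)$, and
\begin{equation}\label{eq:trace}
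d(\e(a),1)\leq2\pi\sup\{|\tau(a)| : \tau\text{ a positive trace on $C$ with }\|\tau\|\leq1\}.
\end{equation}
\end{prg}

\begin{prg}\textbf{(Hereditary subalgebras.)}\label{prg:her}
Let $C$ have stable rank one. Then $\pi_0(\U(C))=\K_1(C)$ by \cite[Theorem 2.10]{Ri}. If $a\lesssim b$ in $(C\otimes\mathcal K)_+$, there is $x$ with $x^*x=a$ and $xx^*\in\her b$, see \cite{CEI}. It defines a \emph{standard embedding} $\her a\to\her b$ by $a^{1/2}ca^{1/2}\mapsto xcx^*$.

Two standard embeddings differ by the polar part of an element of $\her b$. By \cite[Theorem 5]{Ped}, they are approximately unitarily equivalent in the unitization of $\her b$, so they agree on $\HK$. Thus $\HK([a]):=\HK(\her a)$ defines a functor on the ordered set $\Cu(C)$, which is natural in $C$.
\end{prg}

\begin{prg}\textbf{(The invariant $\Inv$.)}
The invariant $\Inv(A)$ of \cite{GJL1,GJL2} consists of the scaled ordered total $\K$-theory of $A$ and, for each projection $p\in A$, of $\Aff T(pAp)$ and a canonical quotient of $\HK(pAp)$. Isomorphisms must respect the maps induced by inclusions of corners and by
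\[\K_0(pAp)\to\Aff T(pAp)\to\HK(pAp)\to\K_1(pAp).\]
\end{prg}

\begin{prg}\textbf{(The determinant over an interval.)}\label{prg:det}
Let $D$ be as in Theorem \ref{thm:Tik}, with a unique trace $\Tr$ up to scalars, and let $E:=\C([0,1],D)$. Every unitary $y\in M_r(E)$ is a product $\e(a_1)\cdots\e(a_m)$ with the $a_j$ self-adjoint. We set
\[\Delta(y):=\Big[t\mapsto\sum_j\Tr a_j(t)\Big]\in\C([0,1],\R)/\R.\]
This is a well-defined homomorphism. Indeed, by \cite{dHS}, the functions given by two decompositions differ by a continuous function with values in the countable set $\Tr(\K_0(D))$, hence by a constant.
\end{prg}

\begin{lma}\label{lma:estimate}
Let $c\in M_r(E)_+$ vanish nowhere and let $y\in\U(\her c)$. For every function $f$ representing $\Delta(y)$, we have in $\HK(\her c)$
\[d(y,1)\leq2\pi\sup_t\frac{|f(t)|}{d_{\Tr}(c(t))}.\]
\end{lma}

\begin{proof}
As $c$ is full, $\K_1(\her c)=0$. So $y$ is a product of exponentials from $\her c$. Hence $[y]=[\e(a)]$ for some self-adjoint $a\in\her c$ with $\Tr a(t)=f(t)+\kappa$, where $\kappa$ is a constant.

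The function $d_{\Tr}(c(t))$ is lower semicontinuous, hence bounded away from $0$. By Theorem \ref{thm:Tik}, $\her c$ contains non-zero projections $p$ of arbitrarily small constant trace. Since $\e(p)=1$, we may subtract an integer multiple of $p$ from $a$ and make $\kappa$ arbitrarily small. The tracial states of $\her c$ have the form $b\mapsto\int\Tr b(t)\,d\mu(t)$ with $\int d_{\Tr}(c(t))\,d\mu(t)=1$. Now apply \eqref{eq:trace}.
\end{proof}

\section{Proof of the main theorems}

All the algebras of Theorems A and B are limits of the same sequence of blocks. Only the connecting maps vary. We first show that the invariants in question do not notice this variation, and then we tell the limits apart.

\subsection{Construction of the blocks}
Let $M:=\bigotimes_{j\geq1}M_2$ be the CAR algebra, with tracial state $\tau$. For $k\geq1$, set
\[n_k:=(k+1)!+1,\qquad D_k:=M_{n_k}(M)\otimes M,\qquad E_k:=\C([0,1],D_k).\]
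The integers $n_k$ are odd and distinct, so the UHF-algebras $M,D_1,D_2,\dots$ are pairwise non-isomorphic. We normalize the trace of $D_k$ by $\Tr(1)=n_k$. It identifies $\K_0(D_k)$ with $\Z[\frac12]$. The blocks are
\[F_N:=Q\oplus E_1\oplus\dots\oplus E_N,\qquad\text{where }Q:=\C(\T)\otimes M.\]

Let $z$ be the identity function of $\T$. For a projection $q\in M$, put $y_q:=z\otimes q+1\otimes(1-q)$. These unitaries generate $\K_1(Q)$, and $\omega([y_q])=\tau(q)$ defines an isomorphism $\omega:\K_1(Q)\to\Z[\frac12]$.

We use two ideals of $E_k$:
\[L_k:=\C_0((\tfrac13,\tfrac23),D_k)\ \subseteq\ I_k:=\C_0((0,1),D_k).\]
By Bott periodicity, $\K_1(L_k)=\K_1(I_k)=\Z[\frac12]g_k$, where $g_k$ corresponds to $1\in\K_0(D_k)=\Z[\frac12]$.

\subsection{Construction of the morphisms}
Let $q_j$ be a rank one projection in the $j$-th factor of $M$. Put $H:=\sum_j2^{-j}q_j$ and $h:=\e(H)$. The $m$-th partial sum $H_m$ has simple eigenvalues $l/2^m$, $0\leq l<2^m$, in $M_{2^m}$. So $H$ is uniformly distributed on $[0,1]$, and $\spec h=\T$. Moreover, $\e(l/2^m)\e(H_m)$ is unitarily equivalent to $\e(H_m)$. Therefore
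\begin{equation}\label{eq:Haar}
\lambda h\text{ is approximately unitarily equivalent to }h\text{ for all }\lambda\in\T.
\end{equation}

Let $\sigma:[0,1]\to[0,1]$ be $0$ on $[0,\frac13]$, be $1$ on $[\frac23,1]$, and be affine in between. We choose unitaries $v,w\in\C([0,1],M)$, both equal to $h$ on $[\frac13,\frac23]$, and a set of \emph{admissible} sequences $s=(s_k)_{k\geq1}$, in one of two ways.

$\bullet$ \emph{First family.} Let $v(t)=w(t):=\e(\rho(t)H)$, where $\rho(t):=\min(3t,1,3-3t)$. The admissible sequences are the integer sequences with $|s_k|\leq k!$.

$\bullet$ \emph{Second family.} Let $v(t):=h$ and $w(t):=\e(\beta(t))$, where
\[\beta:=\alpha_0+(\alpha_1-\alpha_0)H,\qquad\alpha_0(t):=\max(0,\tfrac{3t-2}2),\qquad\alpha_1(t):=\min(1,\tfrac{3t+1}2).\]
Thus $\beta(t)$ is uniformly distributed on $[\alpha_0(t),\alpha_1(t)]$. This interval is $[0,\frac12]$ at $t=0$ and $[\frac12,1]$ at $t=1$. The admissible sequences are the real sequences with $|s_k|\leq k!$.

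In both cases we define $\theta^s_k:Q\to E_k$ by
\[\theta^s_k(f\otimes b):=f(u^s_k)\otimes b,\qquad u^s_k:=\diag(\e(s_k\sigma)v,w,\dots,w)\in\C([0,1],M_{n_k}(M)).\]
We identify $u_k^s$ with $u_k^s\otimes1\in E_k$. The connecting maps are $\phi^s_N:F_N\to F_{N+1}$,
\[\phi^s_N(f,a_1,\dots,a_N):=(f,a_1,\dots,a_N,\theta^s_{N+1}(f)).\]
The inductive limit, with canonical maps $\phi^s_{N\infty}$, is
\[F^s=\Big\{(f,(a_k)_k)\in Q\times\prod_kE_k:\ \|a_k-\theta_k^s(f)\|\to0\Big\}.\]
It is a separable unital extension of $Q$ by $\bigoplus_kE_k$. It is a limit of $\AT$-algebras, hence an $\AT$-algebra \cite[Section 3.2]{Ro02}. It has $M$ as a tensor factor, so it is $\mathcal Z$-stable.

From now on, $s$ and $s'$ are admissible sequences for the same family.

\begin{lma}\label{lma:twist}
Write $\theta:=\theta_k^s$, $\theta':=\theta_k^{s'}$ and $m:=s_k'-s_k$.
\begin{itemize}
\item[(i)] The maps $\theta$ and $\theta'$ are homotopic. For each $t$, the maps $\ev_t\circ\theta$ and $\ev_t\circ\theta'$ are approximately unitarily equivalent. They are injective if $v(t)=h$.
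\item[(ii)] For every unitary $y\in M_r(Q)$, we have $\Delta(\theta'(y))-\Delta(\theta(y))=[m\,\omega([y])\,\sigma]$.
\item[(iii)] In the first family, $\theta'-\theta$ takes its values in $L_k$. Suppose that $\theta$ maps a non-zero ideal $Q_0$ of $Q$ into an ideal $I$ of $E_k$. Then $L_k\subseteq I$, and the maps $\theta,\theta':Q_0\to I$ agree on $\K_0$. On $\K_1$ they satisfy $\theta'_*=\theta_*+m\,\omega(\cdot)\,g_k$.
\end{itemize}
\end{lma}

In (iii) and below, we omit the maps induced by $Q_0\subseteq Q$ and $L_k\subseteq I$.

\begin{proof}
(i) Let $s_k$ move to $s_k'$ through real values to get the homotopy. For each $t$, either $v(t)=h$ or $\e(s_k\sigma(t))=\e(s_k'\sigma(t))=1$. So the other claims follow from \eqref{eq:Haar} and from $\spec h=\T$.

(ii) The group $\U(M_r(Q))$ is generated by the $y_q\oplus1_{r-1}$ and the exponentials. For an exponential, both sides vanish, by (i). For $y_q$, we have $\theta'(y_q)\theta(y_q)^*=\e(m\sigma\,e_{11}\otimes q)$, whose determinant is $[m\tau(q)\sigma]$.

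(iii) We have $u_k^s=u_k^{s'}$ outside $(\frac13,\frac23)$, which gives the first claim. The inclusion $L_k\subseteq I$ follows from the injectivity in (i).

Write $Q_0=\C_0(W)\otimes M$. If $W\neq\T$, then $\K_0(Q_0)=0$. Otherwise $\K_0(Q_0)$ is generated by the projections $1\otimes q$, on which $\theta$ and $\theta'$ agree.

The group $\K_1(Q_0)$ is generated by the unitaries $y=f\otimes q+1\otimes(1-q)$, where $f:\T\to\T$ equals $1$ off $W$. A homotopy from $f$ to $z^l$ in $\C(\T,\T)$ deforms $\theta'(y)\theta(y)^*$, inside $\U(L_k)$, to $\e(lm\sigma\,e_{11}\otimes q)$. The class of this unitary is $lm\tau(q)g_k=m\,\omega([y])g_k$.
\end{proof}

\subsection{Computation of invariants}

\begin{prop}\label{prop:Cu}
Let $Y$ be compact and metrizable, of dimension at most one in the case of the first family. Then $\Cu(\C(Y)\otimes F^s)\simeq\Cu(\C(Y)\otimes F^{s'})$, naturally in $Y$.
\end{prop}

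\begin{proof}
It suffices to show that $\id\otimes\theta_k^s$ and $\id\otimes\theta_k^{s'}$ agree on $\Cu$, for then both semigroups are the limit of the same sequence. Let $b,b'\in\C(Y\times[0,1],D_k\otimes\mathcal K)$ be the two images of a positive element. They are pointwise Cuntz equivalent by Lemma \ref{lma:twist}(i). For the first family, Corollary \ref{cor:pointwise} concludes.

For the second family, the homotopy of Lemma \ref{lma:twist}(i) joins $b$ to $b'$. By \eqref{eq:Haar}, it does not change the pointwise Cuntz classes. Let $Z$ be a compact set on which these classes equal the class of one projection. The first part of Theorem \ref{thm:Tik}, applied on $Z\times[0,1]$, shows that the support projections of $b|_Z$ and $b'|_Z$ are homotopic. The second part gives $[b]=[b']$.
\end{proof}

We henceforth identify $\Cu(F^s)$ with $\Cu(F^{s'})$. This identification respects the maps from each $\Cu(F_N)$, hence the class of the unit and the maps to $\Cu(Q)$ and $\Cu(E_k)$. In particular, an ideal $J$ of $F^s$ and the corresponding ideal $\Phi J$ of $F^{s'}$ have the same preimage $J_N$ in $F_N$. So $J/J'$ and $\Phi J/\Phi J'$ are the limits of the same algebras $J_N/J_N'$, along $\phi^s_N$ and $\phi^{s'}_N$ respectively.

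\begin{prop}\label{prop:finite}
The algebras of the first family satisfy Theorem A(ii).
\end{prop}

\begin{proof}
Call an ideal \emph{large} if its image in $Q$ is non-zero, and \emph{small} otherwise. Choose $N_0$ such that $J_{N_0}$ has a non-zero component in $Q$ for every large $J\in\mathcal F$. By Lemma \ref{lma:twist}(iii), such a $J$ contains $L_k$ for all $k>N_0$.

For $J'\subseteq J$ in $\mathcal F$ and $N\geq N_0$, we define an automorphism $\Gamma_N$ of $\K_*(J_N/J_N')$. If $J$ is large and $J'$ is small, then $J_N/J'_N$ maps to $Q$, so $\omega$ is defined on its $\K_1$-group. In this case we put
\[\Gamma_N(x):=x+\sum_{N_0<k\leq N}(s_k'-s_k)\,\omega(x)\,g_k\qquad\text{for }x\in\K_1(J_N/J_N').\]
This map is invertible because $\omega$ vanishes on the images of the $\K_1(L_k)$. On $\K_0$, and for all other pairs $J'\subseteq J$, we let $\Gamma_N$ be the identity.

We claim that $\Gamma_{N+1}\circ(\phi_N^s)_*=(\phi^{s'}_N)_*\circ\Gamma_N$. If $J$ is large and $J'$ is small, this is Lemma \ref{lma:twist}(iii). If $J$ is small, the two connecting maps agree on $J_N$. If $J'$ is large, they agree modulo $L_{N+1}\subseteq J'_{N+1}$. This proves the claim, so the $\Gamma_N$ induce isomorphisms of the limits.

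It remains to see that $\Gamma_N$ commutes with the six-term sequence of
\[0\to J_N'/J_N''\overset{\iota}\longrightarrow J_N/J_N''\overset{\pi}\longrightarrow J_N/J_N'\to0.\]
There is nothing to check if $J$ is small or $J''$ is large. Two cases remain.

Suppose that $J''$ is small and $J'$ is large. Then $\Gamma_N$ is given by the same formula on the first two algebras, and it is the identity on the third. It commutes with $\pi_*$ because $\pi(L_k)=0$ for $N_0<k\leq N$. It commutes with the exponential map $\partial$ because $\omega\circ\partial=\omega\circ\iota_*\circ\partial=0$. It is the identity at both ends of the index map.

Suppose that $J'$ is small and $J$ is large. Then $\Gamma_N$ is the identity on the first algebra, and it is given by the same formula on the other two. It commutes with $\iota_*$ because $\omega\circ\iota_*=0$. It commutes with the index map because the classes coming from $\K_1(L_k)$ lie in the image of $\pi_*$. It is the identity at both ends of the exponential map.
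\end{proof}

\begin{prop}\label{prop:all}
The algebras of the second family satisfy Theorem B(ii).
\end{prop}

\begin{proof}
Here $v(t)=h$ for all $t$, so $\theta_k^s(f)$ is full whenever $f\neq0$. Hence, for any ideal $J$, either $J_N$ has no component in $Q$ or $J_{N+1}\supseteq E_{N+1}$. In both cases, the whole homotopy from $\phi^s_N$ to $\phi_N^{s'}$ maps $J_N$ into $J_{N+1}$.

By Lemma \ref{lma:homotopy}, $K(J/J')$ and $K(\Phi J/\Phi J')$ are the limit of the same sequence of groups. The resulting isomorphism is the identity at each finite stage, so it has all the stated naturality properties.
\end{proof}

The functor $\HK$ is not homotopy invariant and needs a different argument.

\begin{lma}\label{lma:small}
Let $a\in M_r(Q)_+$. In the case of the first family, assume that $a$ is a projection. For every $y\in\U(\her a)$, the distance between $\theta_k^s(y)$ and $\theta_k^{s'}(y)$ in $\HK([\theta_k^s(a)])=\HK([\theta_k^{s'}(a)])$ tends to $0$ as $k\to\infty$.
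\end{lma}

\begin{proof}
We may assume that $a\neq0$. Then $c:=\theta_k^s(a)$ vanishes nowhere. If $\nu_t$ is the spectral distribution of $w(t)$, we have
\[d_{\Tr}(c(t))\geq(n_k-1)\int_\T d_\tau(a(\zeta))\,d\nu_t(\zeta).\]

We claim that the integral is at least some $\delta>0$, either for all $t\leq\frac23$ or for all $t\geq\frac13$. This is clear if $a$ is a projection. In the second family, $\nu_t$ dominates the Haar measure on the upper half circle for $t\leq\frac23$, and on the lower half circle for $t\geq\frac13$. Since $d_\tau(a(\cdot))$ is positive on a non-empty open set, the claim follows.

Accordingly, let $\sigma_0$ be $\sigma-1$ or $\sigma$, so that the integral is at least $\delta$ wherever $\sigma_0\neq0$. Standard embeddings preserve traces, hence determinants. By Lemma \ref{lma:twist}(ii), the quotient of our two unitaries, formed in $\her c$, has determinant $[(s_k'-s_k)\omega([y])\sigma_0]$. By Lemma \ref{lma:estimate}, the distance is at most
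\[2\pi\frac{|s_k'-s_k|\,|\omega([y])|}{(n_k-1)\delta}\leq\frac{4\pi|\omega([y])|}{(k+1)\delta}.\qedhere\]
\end{proof}

For $x\in\Cu(F^s)$, we write $\HK^s(x)$ for the group of \ref{prg:her} computed in $F^s$.

\begin{prop}\label{prop:HK}
There are isometric isomorphisms $\HK^s(x)\simeq\HK^{s'}(x)$, natural in $x$. Here $x$ ranges over the classes of projections for the first family, and over all of $\Cu(F^s)$ for the second.
\end{prop}

\begin{proof}
Write $x=[a]$, and denote components in $Q$ and $E_k$ by subscripts. Consider the coordinate map
\[j^s:\HK^s(x)\longrightarrow P(x):=\HK(x_Q)\times\prod_k\HK(x_k),\]
where $P(x)$ has the supremum metric. The group $P(x)$ does not depend on $s$, and $j^s$ is natural in $x$. So it suffices to show that $j^s$ is isometric and that its image does not depend on $s$.

We have $\her a=C_N\oplus\bigoplus_{k\leq N}\her a_k$, where the tails $C_N$ have inductive limit $\her a_Q$. Letting $N\to\infty$ and using \ref{prg:HK}, we see that $j^s$ is isometric. Its image $G^s$ is therefore closed. The same decomposition shows that $G^s$ contains each factor $\HK(x_k)$. By symmetry, it remains to prove that $G^s\subseteq G^{s'}$.

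For every $\epsilon>0$ there are $N$, $r$ and $b\in M_r(F_N)_+$ with $[(a-\epsilon)_+]\leq[\phi^s_{N\infty}(b)]\leq x$. If $x$ is the class of a projection, we can take $b$ to be a projection. Now $\her a$ is the limit of the algebras $\her (a-\epsilon)_+$, and $\her\phi^s_{N\infty}(b)$ is the limit of the hereditary subalgebras generated by $b$ at the later stages. Hence the classes
\[y^s:=[\phi^s_{N\infty}(y)],\qquad\text{where }y\in\U(\her b)\text{ and }[\phi^s_{N\infty}(b)]\leq x,\]
are dense in $\HK^s(x)$.

The same $y$ defines a class $y^{s'}\in\HK^{s'}(x)$. The elements $j^s(y^s)$ and $j^{s'}(y^{s'})$ have the same $Q$-coordinate. By Lemma \ref{lma:small}, the distance between their $k$-th coordinates tends to $0$. So their quotient lies in the closed subgroup generated by the $\HK(x_k)$, which is contained in $G^{s'}$. Thus $j^s(y^s)\in G^{s'}$.
\end{proof}

\begin{cor}\label{cor:Inv}
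In both families, $\Inv(F^s)\simeq\Inv(F^{s'})$. In the second family, the unitary, total and Hausdorffized unitary Cuntz semigroups of $F^s$ do not depend on $s$.
\end{cor}

\begin{proof}
The connecting maps are homotopic, so the scaled ordered total $\K$-theories agree. Every projection of $F^s$ is equivalent to the image of a projection $p\in F_N$ whose $Q$-component is constant. The images of such a $p$ do not depend on $s$. The corners $pF^sp$ and $pF^{s'}p$ are thus limits of the same algebras, along homotopic maps that agree on traces by Lemma \ref{lma:twist}(i). This identifies their $\K$-groups and their spaces $\Aff T$, compatibly with the pairing and with inclusions of corners.

Proposition \ref{prop:HK} identifies their $\HK$-groups. This identification commutes with the map from $\Aff T$: by \eqref{eq:trace}, the two images of an exponential from a finite stage have the same coordinates in $P([p])$. It commutes with the map to $\K_1$, because $\K_1(pF^sp)\to\K_1(p_QQp_Q)$ is an isomorphism. This proves the first claim.

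For the second claim, write an ideal $J$ as $\her a$ with $a$ strictly positive in $J$. By stable rank one, $[a]$ is the largest element of $\Cu(J)$ below $[1]$. So $[a]$ corresponds to the class of a strictly positive element of $\Phi J$. Proposition \ref{prop:HK} then gives $\HK(J)\simeq\HK(\Phi J)$, naturally in $J$. Applied to $\infty_J$, it gives the same for the stabilized ideals. We conclude by Proposition \ref{prop:all} and \ref{prg:CuK}.
\end{proof}

\subsection{Distinguishing the algebras}
For a set $S$ of odd primes, let $s_k$ be the product of the primes $p\in S$ with $p\leq k$. Let $A_S:=F^s$ in the first family.

\begin{thm}\label{thm:Cu1}
If the monoids $\Cu_1(A_S)$ and $\Cu_1(A_{S'})$ are isomorphic, then $S=S'$.
\end{thm}

\begin{proof}
By Lemma \ref{lma:recover}, it suffices to recover $S$ from the ideal lattice of $A_S$ and the functor $\K_1$ on it.

The central projections of $A_S$ are the elements $(c,(c_k))$ with entries in $\{0,1\}$ and with $c_k=c$ for large $k$. So the $E_k$ are the minimal non-zero complemented ideals, and the lattice determines them up to a permutation. It also determines $I_k$ inside $E_k$, since homeomorphisms of $[0,1]$ preserve $(0,1)$. It therefore determines the largest ideal $J$ such that $J\cap E_k=I_k$ for all $k$. Finally, $J$ is the direct sum of $I_k$ and of its intersection with the complement of $E_k$. So our data determine the coordinate maps $\mathrm{pr}_k:\K_1(J)\to\K_1(I_k)$.

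Since $u_k^s(0)=u_k^s(1)=1$, we have $J_N=Q_0\oplus I_1\oplus\dots\oplus I_N$, with $Q_0=\C_0(\T\setminus\{1\})\otimes M$. For the zero sequence, the map $\theta_k^0:Q_0\to I_k$ is null-homotopic, through the unitaries $\e(r\rho H)$ with $r\in[0,1]$. Let $x\in\K_1(J)$ come from $J_N$. By Lemma \ref{lma:twist}(iii),
\[\mathrm{pr}_k(x)=s_k\,\omega(x)\,g_k\in\Z[\tfrac12]g_k\qquad\text{for all }k>N.\]
The value $\omega(x)=1$ occurs. Hence an odd prime $p$ belongs to $S$ if and only if, for every $x\in\K_1(J)$, we have $\mathrm{pr}_k(x)\in p\,\K_1(I_k)$ for all but finitely many $k$. This condition is unchanged by permuting the indices $k$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Propositions \ref{prop:Cu} and \ref{prop:finite}, Corollary \ref{cor:Inv} and Theorem \ref{thm:Cu1} to the algebras $A_S$.
\end{proof}

In the second family, $u_k^s(t)$ has full spectrum for every $t$. However, at each end of the interval there is a half circle of spectral mass at most $1$, out of a total mass $n_k$. This is enough to define a real-valued spectral flow up to a bounded error.

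\begin{thm}\label{thm:flow}
In the second family, if $F^s\simeq F^{s'}$, then $\sup_k\big||s_k|-|s_k'|\big|<\infty$.
\end{thm}

\begin{proof}
Let $\Psi:F^{s'}\to F^s$ be an isomorphism. The primitive quotients are $D_k$ over the spectrum of $E_k$, and $M$ over the spectrum of $Q$. They are pairwise non-isomorphic, so $\Psi(E_k)=E_k$ for all $k$. By uniqueness of the trace of $D_k$, there are homeomorphisms $\kappa_k$ of $[0,1]$ with
\begin{equation}\label{eq:kappa}
\Tr\Psi(a)(t)=\Tr a(\kappa_k(t))\qquad\text{for all }a\in E_k.
\end{equation}

Also, $\Psi$ induces an automorphism of $Q$, hence of its centre $\C(\T)$. So there is a homeomorphism $\gamma$ of $\T$ such that this automorphism sends $\gamma(z)$ to $z$. It follows that $\|\Psi(\gamma(u_k^{s'}))-u_k^s\|\to0$. Choose a lift $\tilde\gamma:\R\to\R$ of $\gamma$. Then $\tilde\gamma(x)-\deg(\gamma)x$ is bounded. Put
\[b_k^s:=\diag(H+s_k\sigma,\beta,\dots,\beta),\qquad c_k:=\Psi(\tilde\gamma(b_k^{s'})).\]
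We have $\e(b_k^s)=u_k^s$ and $\e(c_k)=\Psi(\gamma(u_k^{s'}))$. So for large $k$ we can write
\begin{equation}\label{eq:close}
\e(c_k)=\e(b_k^s)\,\e(a_k),\qquad\text{with $a_k$ self-adjoint and }\|a_k\|\to0.
\end{equation}

Let $O_0$ and $O_1$ be the open lower and upper half circles, so that $\spec w(j)=\T\setminus O_j$ for $j=0,1$. Choose non-degenerate closed arcs $G_j,G_j'\subseteq O_j$, with $G_j$ in the interior of $G_j'$. Choose smooth functions $\ell_j:\T\to\R$ with $\e(\ell_j(\zeta))=\zeta$ for $\zeta\notin G_j$. The function $\chi_j(x):=x-\ell_j(\e(x))$ is smooth, stays at bounded distance from $x$, and takes integer values when $\e(x)\notin G_j$. For self-adjoint $b\in E_k$, we define
\[\Fl(b):=\Tr\chi_1(b(1))-\Tr\chi_0(b(0)).\]
We write $\mu_y$ for the spectral measure of a unitary $y\in D_k$ with respect to $\Tr$.

\smallskip
\emph{Step 1. There is $\delta>0$, independent of $k$, such that $\|y-u_k^s(j)\|<\delta$ implies $\mu_y(G_j')\leq1$.}

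Let $f:\T\to[0,1]$ be continuous, equal to $1$ on $G_j'$ and to $0$ off $O_j$. For small $\delta$ we have $\|f(y)-f(u_k^s(j))\|<\frac12$, so $(f(y)-\frac12)_+\lesssim f(u_k^s(j))$. Hence $\mu_y(G'_j)\leq\mu_{u_k^s(j)}(O_j)$. Only the first diagonal entry contributes to the right-hand side, which is therefore at most $1$.

\smallskip
\emph{Step 2. We have $\Fl(c_k)-\Fl(b_k^s)\to0$.}

By \eqref{eq:close} and \ref{prg:det}, the function $t\mapsto\Tr(c_k-b_k^s-a_k)(t)$ is constant. Hence $\Fl(c_k)-\Fl(b_k^s)=R_1-R_0$, where
\[R_j:=\Tr a_k(j)-\Tr\ell_j(\e(c_k(j)))+\Tr\ell_j(u_k^s(j)).\]
Let $y_r:=u_k^s(j)\,\e(ra_k(j))$ for $r\in[0,1]$. For a smooth function $\ell$ on $\T$, define $\dot\ell$ by $\dot\ell(\e(x))=\frac d{dx}\ell(\e(x))$. Then
\[\tfrac d{dr}\Tr\ell(y_r)=\Tr(\dot\ell(y_r)a_k(j)).\]
This follows from the trace property for $\ell=z^m$, and from Fourier expansion in general. Thus $R_j=\int_0^1\Tr\big((1-\dot\ell_j)(y_r)\,a_k(j)\big)\,dr$. The function $1-\dot\ell_j$ vanishes off $G_j$. For large $k$, Step 1 applies to every $y_r$ and gives $|R_j|\leq\|1-\dot\ell_j\|\,\|a_k\|$, which tends to $0$.

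\smallskip
\emph{Step 3. We compute both flows.}

The function $\chi_j$ is a constant integer on the interval $\spec\beta(j)$. The first diagonal entry of $b_k^s$ contributes $\tau(\chi_1(H+s_k))-\tau(\chi_0(H))$. Hence
\[\Fl(b_k^s)\in s_k+(n_k-1)\Z+O(1).\]
For $c_k$, let $j\in\{0,1\}$ and $j':=\kappa_k(j)\in\{0,1\}$. By \eqref{eq:kappa},
\[\Tr\chi_j(c_k(j))=\tau\big(\chi_j\circ\tilde\gamma(H+j's_k')\big)+(n_k-1)\,\tau\big(\chi_j\circ\tilde\gamma(\beta(j'))\big).\]
The first term is $\deg(\gamma)j's_k'+O(1)$.

Suppose that $\gamma(\spec w(j'))$ meets $G_j$. Then the distribution of $\gamma(w(j'))$ gives $G_j'$ a mass $\eta>0$, which depends only on $j$ and $j'$. So $\mu_{\e(c_k(j))}(G_j')\geq(n_k-1)\eta$. By Step 1, this is impossible for large $k$. For such $k$, the function $\chi_j\circ\tilde\gamma$ is therefore a constant integer on the interval $\spec\beta(j')$. Hence
\[\Fl(c_k)\in\pm s_k'+(n_k-1)\Z+O(1),\]
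with a sign that may depend on $k$.

\smallskip
By Step 2, $s_k\mp s_k'$ stays at bounded distance from $(k+1)!\,\Z$. Since $|s_k\mp s_k'|\leq2\,k!$, it is bounded.
\end{proof}

\begin{proof}[Proof of Theorem B]
For $\xi=(\xi_k)_{k\geq1}\in\R^\N$, put $s_k(\xi):=\max(-k,\min(\xi_k,k))$. Let $B_\xi:=F^{s(\xi)}$ in the second family. The invariants agree by Propositions \ref{prop:Cu}, \ref{prop:all} and \ref{prop:HK} and Corollary \ref{cor:Inv}. By Theorem \ref{thm:flow}, two sequences with $\xi_k\in\{0,k\}$ that differ infinitely often give non-isomorphic algebras. So there are continuum many isomorphism classes.

For the last claim we use turbulence, which was applied to simple $C^*$-algebras in \cite{FTT}. The translation action of $c_0$ on $\R^\N$ is turbulent \cite[Proposition 3.25]{Hj}. By \cite[Theorem 3.18]{Hj}, if a Borel map from $\R^\N$ to countable structures sends each $c_0$-orbit into one isomorphism class, then it sends a comeagre set into one isomorphism class.

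If $\xi-\xi'\in c_0$, then $\|u_k^{s(\xi)}-u_k^{s(\xi')}\|\to0$, so $B_\xi=B_{\xi'}$ inside $Q\times\prod_kE_k$. A complete Borel invariant would thus make $\{\xi:B_\xi\simeq B_{\xi^0}\}$ comeagre for some $\xi^0$. By Theorem \ref{thm:flow}, this set is contained in
\[\bigcup_{m\in\N}\big\{\xi:\ \big||s_k(\xi)|-|s_k(\xi^0)|\big|\leq m\text{ for all }k\big\}.\]
Each set in the union is closed. It has empty interior, because its defining condition can be violated by changing any single coordinate $\xi_k$ with $k>2m$. So the union is meagre, a contradiction.
\end{proof}

\subsection{Distinguishing unitary elements}
For Theorem C, we twist the unitary $w$ of the second family by an infinitesimal element of $\K_0$.

\begin{proof}[Proof of Theorem C]
Let $D_0$ be the simple unital AF-algebra with $\K_0(D_0)=\mathbb Q\oplus\Z$, strictly ordered by the first coordinate, and with $[1]=(1,0)$. It has a unique tracial state. Let $p\in D_0$ be a projection of class $(\frac12,1)$. Put $D:=D_0\otimes M$ and $E:=\C([0,1],D)$, and consider the unitaries
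\[u:=1\otimes w,\qquad u':=\e(\sigma(2p-1))\otimes w.\]
They agree outside $(\frac13,\frac23)$. Inside, they are pointwise approximately unitarily equivalent by \eqref{eq:Haar}. By Corollary \ref{cor:pointwise}, the associated $^*$-homomorphisms $\C(\T)\to E$ agree on $\Cu$.

Let $W\subseteq\T$ be open and non-empty. Under either map, $\C_0(W)$ generates the ideal $I:=\C_0(V,D)$, where $V:=\{t:W\cap\spec w(t)\neq\emptyset\}$. The set $V$ is an interval. It contains $0$ or $1$, since $\spec w(0)\cup\spec w(1)=\T$. So $\K_1(I)=0$.

Let $f\in\U(\C_0(W))$ and $y:=f(u')f(u)^*$. Writing $f=z^l\e(g)$ with $g\in\C(\T,\R)$, we get
\[y=\e\big(l\sigma(2p-1)\otimes1+g(u')-g(u)\big),\]
and the exponent has trace zero at every $t$. If $I=E$, then $y$ is trivial in $\HK(I)$ by \eqref{eq:trace}. Otherwise, write $y=\prod_j\e(a_j)$ with $a_j\in I$. The function $\sum_j\Tr a_j(\cdot)$ is constant, because $\Delta(y)=0$, and it vanishes off $V$. So it is zero, and $y$ is again trivial in $\HK(I)$. The two maps therefore agree on the Hausdorffized unitary Cuntz semigroup.

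Now let $\Omega$ be the set of unitaries $y\in E$ with $-i\notin\spec y(0)$ and $i\notin\spec y(1)$. It is open, invariant under conjugation, and contains $u$ and $u'$. Fix branches $\log_0$ and $\log_1$ of the logarithm, cut at $-i$ and $i$. The paths $r\mapsto\exp(r\log_jy(j))$ close any $y\in\Omega$ into a loop in $\U(D)$. This defines a locally constant map $\Omega\to\K_0(D)$. As $\U(E)$ is connected, the map takes the same value on approximately unitarily equivalent elements of $\Omega$.

The loop of $u'$ is the product of the loop of $u$ and the loop $\e(\sigma(2p-1))\otimes1$. So the two values differ by $2[p]-[1]=(0,2)$, which is non-zero in $\K_0(D)=\mathbb Q\oplus\Z[\frac12]$.
\end{proof}

\section{Further Remarks}

\emph{Remark 1.} The finite sets in Theorem A(ii) cannot be replaced by the set of all ideals. By \ref{prg:CuK}, the unitary Cuntz semigroups would then be isomorphic.

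\emph{Remark 2.} The bound on the dimension in Theorem A(i) is optimal. The circle does not suffice to recover $\Cu_1$, but the closed disc $\mathbb D$ does.

\begin{prop}
Let $A,B$ be separable, unital $C^*$-algebras of stable rank one. Suppose that there are isomorphisms $\Cu(A)\simeq\Cu(B)$ and $\Cu(\C(\mathbb D,A))\simeq\Cu(\C(\mathbb D,B))$ that commute with all point evaluations. Then $\Cu_1(A)\simeq\Cu_1(B)$.
\end{prop}

\begin{proof}
For an ideal $I$ of $A$, let $I^\circ$ be the ideal of $\C(\mathbb D,A)$ formed by the $I$-valued functions that vanish on the boundary. It is described by point evaluations, so it corresponds to $(\Phi I)^\circ$.

The algebra $R_I:=\C(\mathbb D,A)/I^\circ$ is unital. It embeds in a product of copies of $A$ and $A/I$, so it is stably finite. By \cite{CRS}, $\Cu(R_I)=\Cu(\C(\mathbb D,A))/\Cu(I^\circ)$. By \cite[Theorem 3.5]{BC}, $\K_0(R_I)$ is the Grothendieck group of the compact elements of this semigroup. So the hypothesis identifies the cokernels of $\K_0(\C(\mathbb D,A))\to\K_0(R_I)$ and of its analogue for $B$, naturally in $I$.

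Evaluation at a boundary point is a homotopy equivalence that kills $I^\circ$. So $\K_1(I^\circ)\to\K_1(\C(\mathbb D,A))$ is zero. By exactness and Bott periodicity, the cokernel above is naturally isomorphic to $\K_1(I^\circ)\simeq\K_1(I)$. We conclude by \ref{prg:CuK}.
\end{proof}

\emph{Remark 3.} No $\AT$-algebras as in Theorem A or B can have the ideal property, by \cite{GJL2}. Conversely, Theorem B shows that the ideal property cannot be dropped from that classification, even after adding all the invariants listed in the theorem.

\emph{Remark 4.} We do not offer a complete invariant for $\AT$-algebras. Such an invariant has to record the flow of Theorem \ref{thm:flow}, which compares two different points of the spectrum and is not normalized by the trace of the unit. Our examples have infinitely many ideals, and we do not know whether Theorem B has an analogue with finitely many.

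\end{document}
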